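\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\macc}{\overline{\operatorname{acc}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Step size adaptation in Langevin and Hamiltonian Monte Carlo]{On the
stability and ergodicity of step size adaptation in Langevin and Hamiltonian
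Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The step size of the Metropolis-adjusted Langevin algorithm (MALA), of
Hamiltonian Monte Carlo (HMC) and of the no-U-turn sampler (NUTS) is commonly
tuned from the acceptance rate, by a Robbins--Monro recursion or by dual
averaging. These rules are analysed here without stopping the adaptation,
bounding the step size or truncating the gradient. The targets are smooth with
exponential or lighter tails, so the underlying kernels may fail to be
geometrically ergodic for every step size. All three adaptive samplers are
shown to be stable. A strong law of large numbers is proved for the unmodified
adaptive MALA, whose step size need not converge, and for HMC and NUTS with an
arbitrarily small random jitter of the step size.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi(x)\propto e^{-U(x)}$ be a probability density on $\R^d$. Markov chain
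Monte Carlo (MCMC) estimates the integral $\pi(f)\defeq\int f(x)\pi(x)\ud x$
by the averages $I_n\defeq n^{-1}\sum_{k=1}^nf(X_k)$. When $U$ is smooth, the
chain is usually guided by $\nabla U$. The simplest such sampler is the
Metropolis-adjusted Langevin algorithm (MALA) \cite{roberts-tweedie}. Its
adaptive version starts from $X_1\equiv x_1$ and $S_1\equiv s_1$, and repeats
for $n\ge2$:
\begin{enumerate}[(S1)]
\item propose $Y_n\defeq X_{n-1}-\frac{\theta^2}{2}\nabla U(X_{n-1})+\theta
W_n$, where $\theta=e^{S_{n-1}}$ and $W_n$ is standard Gaussian;
\item set $X_n=Y_n$ with the Metropolis--Hastings probability $A_n$, and
$X_n=X_{n-1}$ otherwise;
\item set $S_n=S_{n-1}+\eta_n(A_n-\alpha^*)$.
\end{enumerate}
Here $\alpha^*$ is the desired acceptance rate and the gains $\eta_n$ decrease
to zero \cite{andrieu-thoms}. Hamiltonian Monte Carlo (HMC) \cite{neal} and
the no-U-turn sampler (NUTS) \cite{hoffman-gelman} replace (S1) by several
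steps of an integrator. They are often tuned by dual averaging
\cite{hoffman-gelman}, a variant of (S3).

For the random walk Metropolis algorithm, Vihola \cite{vihola} proved that
(S3) needs no safeguards: $I_n\to\pi(f)$ for $\alpha^*<1/2$ and for regular
targets with compact support or super-exponential tails. Andrieu, Tadi\'c and
Vihola \cite{atv} later gave general recurrence criteria for such controlled
chains. The results for gradient-based samplers rely on modifying the
algorithm or restricting the setting. Atchad\'e \cite{atchade} truncates the
gradient and projects the parameters onto a compact set; see also Marshall and
Roberts \cite{marshall-roberts}. Wang, Mohamed and de Freitas \cite{wang}
treat HMC on a compact space with finitely many parameter values. Hoffman and
Gelman \cite{hoffman-gelman} switch the adaptation off after a warm-up period.

There is a structural reason for this. The standard theory of adaptive MCMC
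asks for convergence bounds that hold simultaneously for the kernels in use
\cite{andrieu-moulines,atchade-fort,laitinen-vihola,roberts-rosenthal,saksman-vihola}.
But if the step size is too large for the curvature in the tails, nearly every
proposal made there is rejected, and geometric ergodicity is lost
\cite{livingstone,roberts-tweedie}. For $U(x)=x^4$ this happens at every step
size. Even for Gaussian-type tails, (S3) fits the step size to the bulk of
$\pi$ and may choose one that is too large for the tails. While the chain is
stuck, the step size keeps changing. A state is thus entered with one kernel
and left with another, and the reversibility of each kernel does not directly
bound the time spent there.

This paper shows that the unconstrained algorithms nevertheless work, for
every $\alpha^*\in(0,1)$, from every starting point and under both adaptation
rules. MALA, HMC and NUTS are all stable. The algorithm (S1)--(S3) satisfies a
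strong law of large numbers exactly as it stands, and so do HMC and NUTS if
the step size is slightly randomised. To our knowledge, these are the first
such results for unconstrained adaptation of a gradient-based sampler.

Two ideas replace the simultaneous convergence bounds. The first is a drift
inequality whose strength is proportional to the acceptance rate, which is the
quantity that the adaptation controls. The second is an approximate time
reversal of the adaptive process. It yields a version of the forward--backward
martingale argument of Lyons and Zheng \cite{lyons-zheng}, and shows that
adaptation changes the chance of getting stuck only to second order.

\section{Main results}\label{sec:main}

We start with the condition on the target.

\begin{assumption}\label{a:target}
The potential $U\ge1$ is twice continuously differentiable. There are $c_0>0$
and $a\in(0,1)$ such that, outside some ball,
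\[
\|\nabla U(x)\|\ge c_0\qquad\text{and}\qquad
\|\nabla^2U(x)\|\le\|\nabla U(x)\|\,U(x)^{-a}.
\]
\end{assumption}

The bound $U\ge1$ is a normalisation, and no convexity is required. The
assumption holds if $\nabla^2U$ is bounded and $\|\nabla U(x)\|\ge c\|x\|$
outside a ball, in particular for strongly convex $U$ with a Lipschitz
gradient. It also holds if $U(x)=\|x\|^r$ outside a ball with $r\ge1$, and for
all polynomials whose leading homogeneous part is positive definite.

Let $H(y,p)\defeq U(y)+\|p\|^2/2$. Given a state $x$ and a step size
$\epsilon>0$, draw $p\sim N(0,I_d)$. The leapfrog orbit
$z_j=(y_j,p_j)$, $j\in\mathbb{Z}$, is determined by $z_0=(x,p)$ and
\[
y_{j+1}=y_j+\epsilon p_j-\tfrac{\epsilon^2}{2}\nabla U(y_j),\qquad
p_{j+1}=p_j-\tfrac\epsilon2\big(\nabla U(y_j)+\nabla U(y_{j+1})\big).
\]
Write $H_j\defeq H(z_j)$. Each sampler picks an index $J\in\{-N,\dots,N\}$,
moves to $y_J$ and reports an acceptance statistic $A\in[0,1]$. The integer
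$N$ and a divergence threshold $\bar\Delta\in(0,\infty)$ are fixed and
arbitrary.

\begin{definition}[HMC and MALA]\label{def:hmc}
Draw $I$ from a fixed symmetric distribution on $\{\pm1,\dots,\pm N\}$ with
$\P(I=1)>0$. Set $A=0$ if $H_j>\max\{H_0,H_I\}+\bar\Delta$ for some $j$
between $0$ and $I$, and $A=\min\{1,e^{H_0-H_I}\}$ otherwise. Let $J=I$ with
probability $A$, and $J=0$ otherwise. For $N=1$ the threshold is never active,
and the sampler is MALA.
\end{definition}

\begin{definition}[NUTS]\label{def:nuts}
This is Algorithm 2 of \cite{hoffman-gelman} with at most $D_*\ge1$ doublings,
so $N=2^{D_*}-1$. Draw a level $h=H_0+E$ with $E$ standard exponential. An
interval $[j,k]$ makes a U-turn if $(y_k-y_j)\cdot p_i<0$ for $i=j$ or $i=k$.
Starting from $\{0\}$, repeatedly double the interval in a uniformly random
direction. Discard the new half and stop if it contains an index with
$H_j>h+\bar\Delta$, or if it or one of its dyadic subintervals makes a U-turn.
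Stop also if the whole interval makes a U-turn. Choose $J$ uniformly among the
retained indices with $H_j\le h$. Let $A$ be the average of
$\min\{1,e^{H_0-H_j}\}$ over the indices computed in the last doubling.
\end{definition}

\begin{definition}[Adaptive process]\label{def:adapt}
Fix $\alpha^*\in(0,1)$, $\mu\in\R$, $\kappa\in(0,\infty]$ and an initial point
$(X_1,S_1)\equiv(x_1,s_1)$. For $n\ge2$, obtain $(X_n,A_n)$ by running the
sampler from $X_{n-1}$ with step size $e^{S_{n-1}}V_n$. The $V_n$ are
independent with $\P(V_n\le v)=v^\kappa$ on $[0,1]$. The case $\kappa=\infty$
means $V_n\equiv1$, that is, no jitter. Then set
\begin{equation}\label{eq:rec}
S_n=S_{n-1}+\eta_n(A_n-\alpha^*)-\omega_n(S_{n-1}-\mu).
\end{equation}
The deterministic gains satisfy $cn^{-\gamma}\le\eta_n\le Cn^{-\gamma}$ for
some $\gamma\in(0,1)$ and $0<c\le C$. For large $n$, the sequence $\eta_n$ is
non-increasing and $0\le\omega_n\le C/n$.
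\end{definition}

The choice $\omega_n=0$ gives (S3). Dual averaging sets
$S_n=\mu+\eta_n\sum_{k=2}^n(A_k-\alpha^*)$ with
$\eta_n\propto\sqrt n/(n+t_0)$. This is \eqref{eq:rec} with $\gamma=1/2$ and
$\omega_n=1-\eta_n/\eta_{n-1}$ for $n\ge3$. Denote
\[
\acc(x,s)\defeq\E[A_{n+1}\mid X_n=x,\,S_n=s],\qquad
\macc(s)\defeq\int\acc(x,s)\pi(x)\ud x.
\]

\begin{theorem}\label{thm:stable}
Suppose Assumption \ref{a:target} holds. For adaptive MALA, HMC or NUTS, with
or without jitter, there is a constant $C$ such that, almost surely,
\[
-C\log\log n\le S_n\le C\qquad\text{and}\qquad\|X_n\|\le(\log n)^C
\]
for all large $n$. Moreover, $n^{-1}\sum_{k=2}^nA_k\to\alpha^*$ almost surely.
\end{theorem}

The proof is in Section \ref{sec:stability}. In the next two theorems, $f$ is
any measurable function of at most polynomial growth.

\begin{theorem}\label{thm:mala}
Suppose Assumption \ref{a:target} holds, and consider adaptive MALA without
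jitter. Then $I_n\to\pi(f)$ almost surely, with an error $O((\log n)^{-K})$
for every $K$. Moreover,
$n^{-1}\sum_{k=1}^n(\macc(S_k)-\alpha^*)^2\to0$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:jitter}
Suppose Assumption \ref{a:target} holds, and consider adaptive MALA, HMC or
NUTS with $\kappa<\infty$. Then there is a constant $C$ such that, almost
surely,
\[
I_n-\pi(f)=O\big(n^{-\min\{\gamma,1/2\}}(\log n)^C\big).
\]
Moreover, $S_n$ is almost surely bounded and $\macc(S_n)\to\alpha^*$. If the
set $\{\macc=\alpha^*\}$ contains no interval of positive length, then $S_n$
converges.
\end{theorem}

Both theorems are proved in Section \ref{sec:ergodicity}. The next result
shows that the second half of Theorem \ref{thm:jitter} is false without
jitter. In particular, Theorem \ref{thm:mala} cannot be obtained by showing
that the step size settles down.

\begin{proposition}\label{prop:quartic}
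Let $d=1$ and $U(x)=1+x^4$. For adaptive MALA without jitter, $S_n$ almost
surely has no finite limit.
\end{proposition}

\begin{remark}
Jitter is an old device in HMC \cite{neal}; for its effect on non-adaptive
kernels see \cite{grazzi,qin}. It requires no knowledge of the scale of $\pi$,
and $V_n\to1$ in probability as $\kappa\to\infty$.
\end{remark}

\begin{remark}
For NUTS, and for HMC with $N\ge2$, we prove only stability when there is no
jitter; the strong law remains open in that case. The gain $\eta_n=1/n$ and
adaptation of the mass matrix are not covered. Neither is the biased
progressive version of NUTS studied in \cite{durmus}, because we use that a
neighbour of $z_0$ can always be selected.
\end{remark}

Section \ref{sec:notation} collects the properties of the samplers and of the
target that are needed. Section \ref{sec:stability} proves the drift
inequality and stability, and Section \ref{sec:ergodicity} proves the laws of
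large numbers. The appendices contain the geometric lemmas, the basic kernel
estimates and the proof of Proposition \ref{prop:quartic}.

\section{Framework and notation}\label{sec:notation}

Assumption \ref{a:target} is in force from now on. The letters $c$ and $C$
denote positive deterministic constants that may change from line to line. Let
$(\F_n)$ be the natural filtration of the process, $Q_\epsilon$ the kernel of
the sampler with step size $\epsilon$, and $P_s\defeq\E Q_{e^sV_2}$.

For a single step from $x$, write $\Delta_j\defeq U(y_j)-U(x)$ and
$\Delta\defeq\Delta_J$, and let
\[
w_j=w_j(z_0)\defeq\P(J=j\mid z_0),\qquad
\alpha_\pm\defeq\min\{1,e^{H_0-H_{\pm1}}\}.
\]
Changing the sign of $p$ interchanges $\alpha_+$ and $\alpha_-$. The next
lemma is verified in Appendix \ref{app:kernels}.

\begin{lemma}\label{lem:sampler}
For any continuously differentiable potential and any $\epsilon$, the samplers
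have the following properties.
\begin{enumerate}[(i)]
\item $e^{-H_0}w_j(z_0)=e^{-H_j}w_{-j}(z_j)$.
\item $w_{\pm1}\ge c\alpha_\pm$ and
$1-w_0+\E[A\mid z_0]\le C(\alpha_++\alpha_-)$.
\item If $\max_{|j|\le N}|H_j-H_0|\le\chi\le\bar\Delta$, then $A\ge1-\chi$.
With probability at least $1-\chi$ given $z_0$, the index $J$ is then the one
that would be chosen if all the $H_j$ were equal to $H_0$.
\end{enumerate}
\end{lemma}

The leapfrog map preserves volume, so (i) makes $Q_\epsilon$ and $P_s$
reversible with respect to $\pi$. It also gives
$w_j\le e^{\|p\|^2/2-\Delta_j}$, and hence
\begin{equation}\label{eq:rise}
w_je^{\lambda\Delta_j}\le e^{\lambda\|p\|^2/2}\quad(0\le\lambda\le1),\qquad
\E e^{\Delta/2}\le C_0\defeq(2N+1)2^{d/2}.
\end{equation}

Let $g\defeq\|\nabla U\|$, and let $\Phi_t$ be the flow of the vector field
$-\nabla U/g^2$, which is defined outside a ball. The following facts are
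proved in Appendix \ref{app:geometry}.

\begin{lemma}\label{lem:target}
\begin{enumerate}[(i)]
\item One has $U(x)\ge c\|x\|-C$ and $g\le CU^{1-a}$. The function $U^a$ is
Lipschitz, and $\pi(U>\ell)\le Ce^{-\ell/2}$.
\item If $u=U(x)$ is large and $\|y-x\|\le cu^a$, then
$\|\nabla^2U(y)\|\le Cg(x)u^{-a}$.
\item If $u$ is large and $0\le t\le u^{a/2}$, then $\Phi_t$ is injective on
$\{U\ge u/2\}$ with Jacobian at least $1/2$. On this set
$U(\Phi_ty)=U(y)-t$, and
\[
\|\Phi_ty-y\|\le2t/g(y),\qquad\|\nabla U(\Phi_ty)-\nabla U(y)\|\le Ctu^{-a}.
\]
\item For every $R$, $\sup_x\P(|\Delta_1|\le R)\to0$ as $\epsilon\to\infty$.
\end{enumerate}
\end{lemma}

\section{Stability}\label{sec:stability}

Far in the tails, a step can behave in two ways. If $\epsilon g(x)$ is
moderate, then $U$ is nearly linear along the orbit and the chain drifts
downhill. If $\epsilon g(x)$ is large, the chain may hardly move at all. In
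that case, however, any acceptable first leapfrog step that fails to lower $U$
can be shifted to an almost equally likely one that lowers $U$ a great deal.
In both cases, acceptance implies progress. Fix $b\defeq\min\{a,\gamma\}/40$.

\begin{proposition}\label{prop:drift}
For every $\epsilon^*<\infty$ there are $u_0$ and $c>0$ such that, whenever
$u=U(x)\ge u_0$, $\epsilon\le\epsilon^*$ and $0<\lambda\le u^{-3b}$,
\[
\E e^{\lambda\Delta}\le1-c\lambda\min\{1,\epsilon^2\}\,\E A+\exp(-u^b).
\]
\end{proposition}

\begin{proof}
Let $v\defeq\nabla U(x)$, $r\defeq\epsilon\|v\|\ge c_0\epsilon$ and
$\G\defeq\{\|p\|\le u^b\}$. Call a term negligible if it is
$O(\exp(-u^{2b}/4))$. By \eqref{eq:rise}, $\P(\G^c)$ and
$\E[e^{\lambda\Delta};\G^c]$ are negligible.

\emph{The case $r\le u^{5b}$.} Put $\bar r\defeq\min\{1,r\}$. A superscript
$0$ refers to the sampler for the linear potential $u+v\cdot(y-x)$. For this
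potential the energy is conserved and
\[
p_j^0=p-j\epsilon v,\qquad
\Delta_j^0=j\epsilon v\cdot p-j^2r^2/2=(\|p\|^2-\|p_j^0\|^2)/2.
\]
The weights $w_j^0$ depend only on $p$, and Lemma \ref{lem:sampler}(i) reads
$w_j^0(p)=w_{-j}^0(p_j^0)$. With $\varphi$ the standard Gaussian density,
\[
\E e^{\Delta^0}=\sum_j\int\varphi(p_j^0)\,w^0_{-j}(p_j^0)\,\ud p=1.
\]
For $\lambda\le1/2$ and all real $z$, one has
$e^{\lambda z}-1-\lambda(e^z-1)\le-c\lambda\min\{1,z^2\}$. Since $w_1^0\ge c$,
and $|\Delta_1^0|\ge r$ with probability bounded away from zero,
\begin{equation}\label{eq:linear}
\E e^{\lambda\Delta^0}-1\le-c\lambda\bar r^2.
\end{equation}

We compare the true orbit with the linear one on $\G$. Lemma
\ref{lem:target}(ii) and induction on $|j|\le N$ give
$\|y_j-x\|\le C\epsilon u^{5b}$ and $\|\nabla U(y_j)-v\|\le Cru^{5b-a}$. Hence
$p_j-p_j^0$ and $(y_j-y_j^0)/\epsilon$ are $O(\epsilon ru^{5b-a})$. Since
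$\epsilon\le C\bar r$, the number $\chi\defeq C\bar r^2u^{15b-a}$ bounds
$|\Delta_j-\Delta_j^0|$ and $|H_j-H_0|$. It also bounds the error in each
normalised U-turn product $(y_k-y_j)\cdot p_i/(\epsilon(k-j))$.

For the linear orbit this product is
$(p-\frac{j+k}2\epsilon v)\cdot(p-i\epsilon v)$, a monic quadratic in the
first coordinate of $p$. Therefore the set of $p\in\G$ for which some U-turn
test differs between the two orbits has probability at most $C\sqrt\chi$.
Neither orbit makes a U-turn when $\|p\|\ge Cr$, so $|\Delta_j^0|\le Cr^2$ on
this set. On the rest of $\G$, Lemma \ref{lem:sampler}(iii) gives
$\sum_j|w_j-w_j^0|\le2\chi$. On all of $\G$ we have $\lambda\Delta_j^0\le1$
and $|\Delta_j^0|\le Cu^{10b}$. It follows that
\[
\big|\E[e^{\lambda\Delta}-1;\G]-\E[e^{\lambda\Delta^0}-1;\G]\big|
\le C\lambda\big(\chi u^{10b}+r^2\sqrt\chi\big)=o(\lambda\bar r^2)
\]
as $u\to\infty$, because $35b<a$. Together with \eqref{eq:linear} and
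$\bar r\ge c\min\{1,\epsilon\}$, this proves the claim.

\emph{The case $r>u^{5b}$.} Let $D\defeq u^{3b}$ and
$\bar\alpha\defeq\E[\alpha_+;\Delta_1\le-D]$. We show first that
\begin{equation}\label{eq:relative}
\E[\alpha_+;\G]\le5\bar\alpha+e^{-D}.
\end{equation}
It suffices to prove $\P(\Sigma)\le4\bar\alpha$ for
$\Sigma\defeq\G\cap\{\Delta_1>-D,\ H_1\le H_0+D\}$.

On $\Sigma$ we have $-D<\Delta_1\le2D$ and $\|p_1\|^2\le6D$. The identity
$\epsilon\nabla U(y_1)=2(p-p_1)-\epsilon v$ then gives
$\epsilon g(y_1)\ge r/2$. Let $\tilde y_1\defeq\Phi_{10D}y_1$, and let
$\tilde p\defeq p+(\tilde y_1-y_1)/\epsilon$ be the momentum whose first step
leads to $\tilde y_1$. By Lemma \ref{lem:target}(iii),
\[
\|\tilde p-p\|\le40D/r\le40u^{-2b},\qquad
\|\tilde p_1-p_1\|\le\|\tilde p-p\|+C\epsilon^*Du^{-a}\le1.
\]
Thus $\varphi(\tilde p)\ge\varphi(p)/2$, $U(\tilde y_1)\le u-8D$ and
$\|\tilde p_1\|^2\le16D$. So $\tilde p$ satisfies $\alpha_+=1$ and
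$\Delta_1\le-D$. The map $p\mapsto\tilde p$ is injective with Jacobian at
least $1/2$, which proves \eqref{eq:relative}.

On $\G$, the indices with $\Delta_j>2u^{2b}$ contribute negligibly to
$\E e^{\lambda\Delta}$, because $w_j\le e^{\|p\|^2/2-\Delta_j}$. The other
indices have $e^{\lambda\Delta_j}-1\le4\lambda u^{2b}$. Moreover,
$e^{\lambda\Delta_1}-1\le-\lambda D/2$ when $\Delta_1\le-D$. By Lemma
\ref{lem:sampler}(ii) and \eqref{eq:relative}, up to negligible terms,
\[
\E e^{\lambda\Delta}-1\le\lambda\bar\alpha\,(Cu^{2b}-cu^{3b})
\qquad\text{and}\qquad\E A\le C\bar\alpha.
\]
The claim follows for large $u$.
\end{proof}

For large step sizes, a cruder form of the same principle holds everywhere.

\begin{lemma}\label{lem:large}
There are $K_0,\lambda_0>0$ and $\bar s\ge\mu$ such that a step from any
$(x,s)$ with $s\ge\bar s$ satisfies
$\E\exp\big(\lambda_0[\Delta+K_0(A-\alpha^*)+1]\big)\le1$.
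\end{lemma}

\begin{proof}
By Lemma \ref{lem:sampler}(ii), there is a $C_1$ such that for every $R$,
\[
\E A\le C_1\P(\Delta\le-R)+C_1\E[\alpha_+;\Delta_1>-R].
\]
For $R'\ge R$, the last expectation is at most
$\P(|\Delta_1|\le R')+\E\min\{1,e^{\|p\|^2/2-R'}\}$. By Lemma
\ref{lem:target}(iv), it therefore vanishes as $s\to\infty$, uniformly in $x$.

Take $K_0\defeq(2C_0+3)/\alpha^*$ and $R\defeq C_1K_0$, and put
$\zeta\defeq\max\{\Delta,-R\}+K_0(A-\alpha^*)+1$. By \eqref{eq:rise},
$\E\max\{\Delta,-R\}\le2C_0-R\,\P(\Delta\le-R)$. Hence $\E\zeta\le-1$ for
large $s$. Since $\zeta$ is bounded from below and $\E e^{\zeta/2}\le C$, we
get $\E e^{\lambda\zeta}\le1-\lambda+C\lambda^2$ for small $\lambda$.
\end{proof}

We also need a simple martingale bound.

\begin{lemma}\label{lem:mart}
If the $\zeta_i$ are adapted and $\E[e^{\lambda_0\zeta_i}\mid\F_{i-1}]\le1$
for some $\lambda_0>0$, then
$\sup_{k\ge j}\sum_{i=j+1}^k\eta_i\zeta_i\to0$ almost surely as $j\to\infty$.
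\end{lemma}

\begin{proof}
For large $j$, Jensen's inequality shows that
$\exp(\lambda_0\eta_j^{-1}\sum_{i=j+1}^k\eta_i\zeta_i)$ is a supermartingale
in $k$. It exceeds $j^2$ with probability at most $j^{-2}$. Apply the
Borel--Cantelli lemma and note that $\eta_j\log j\to0$.
\end{proof}

The proof below weighs $\eta_nU(X_n)$ against $S_n$, in the spirit of the
joint Lyapunov functions of \cite{atv}. The passage from a drift bound to a
growth bound follows \cite{saksman-vihola,vihola}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stable}}]
Write $U_n\defeq U(X_n)$ and $s^*\defeq\bar s+1$, and use Proposition
\ref{prop:drift} with $\epsilon^*=e^{s^*}$. The terms $o(1)$ below vanish
almost surely as $j\to\infty$, uniformly in $k$.

\emph{Upper bound for $S_n$.} Since $\eta_i$ is eventually non-increasing,
\[
\sum_{i=j+1}^k\eta_i(U_i-U_{i-1})\ge\eta_kU_k-\eta_jU_j.
\]
If $S_i\ge\bar s$ for $j\le i<k$, the last term of \eqref{eq:rec} only lowers
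$S_i$. Lemmas \ref{lem:large} and \ref{lem:mart} then give
\begin{equation}\label{eq:above}
\eta_kU_k+K_0(S_k-S_j)+\sum_{i=j+1}^k\eta_i\le\eta_jU_j+o(1).
\end{equation}
If instead $S_i\le s^*$ for $j\le i<k$, we claim that
\begin{equation}\label{eq:below}
\eta_kU_k\le\eta_jU_j+o(1).
\end{equation}
By \eqref{eq:rise} and the Borel--Cantelli lemma, $U_n\le n^2$ eventually. Let
$\lambda\defeq j^{-\gamma/4}$. As long as $S_i\le s^*$ and $U_i\le(2j)^2$,
\[
\E[e^{\lambda U_{i+1}}\mid\F_i]\le(1+1/j)e^{\lambda U_i}+C.
\]
This follows from Proposition \ref{prop:drift} if $U_i\ge1/\lambda$, and from
\eqref{eq:rise} otherwise. By the maximal inequality, with probability at
least $1-Cj^{-2}$ we have $U_k\le U_j+3j^{\gamma/4}\log j$ for all $k\le2j$
until one of the two conditions fails. Applying this at $j,2j,4j,\dots$ proves
\eqref{eq:below}.

By \eqref{eq:above}, $S_n$ cannot stay above $\bar s$ forever. Consider the
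excursions above $\bar s$ that exceed $s^*$. Each starts and ends at
$\bar s+o(1)$, and its gains sum to at least $1-o(1)$. By \eqref{eq:above},
each late one lowers $\eta_nU_n$ by at least $1/2$. By \eqref{eq:below},
$\eta_nU_n$ rises by only $o(1)$ between two of them. As $U_n$ is positive,
there are finitely many such excursions. Thus $S_n\le s^*$ eventually.

\emph{Bound for $X_n$.} Let $\beta\defeq b/2$ and $W\defeq\exp(U^\beta)$. By
concavity, $W(y_J)\le W(x)e^{\lambda\Delta}$ with
$\lambda=\beta U(x)^{\beta-1}$. Proposition \ref{prop:drift} for large $U(x)$,
and \eqref{eq:rise} elsewhere, give
\begin{equation}\label{eq:W}
P_sW\le W+C\qquad\text{for all }s\le s^*.
\end{equation}
Hence
$\E[W(X_n);\,S_i\le s^*\text{ for }j\le i<n\mid\F_j]\le W(X_j)+Cn$. Markov's
inequality and the Borel--Cantelli lemma show that eventually
$U_n\le\Lambda_n\defeq(3\log n)^{1/\beta}$. Lemma \ref{lem:target}(i) turns
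this into the bound for $\|X_n\|$.

\emph{Lower bound for $S_n$.} Suppose $U(x)\le\Lambda$,
$\epsilon\le\Lambda^{-2}$ and $\|p\|\le\Lambda^{1/2}$, with $\Lambda$ large.
Since $g\le C\Lambda$ within unit distance of $x$, all the $|H_j-H_0|$ are at
most $C\Lambda^{-1/2}$. By Lemma \ref{lem:sampler}(iii),
\begin{equation}\label{eq:small}
\inf\{\acc(x,s):U(x)\le\Lambda,\ s\le-2\log\Lambda\}\to1\qquad
\text{as }\Lambda\to\infty.
\end{equation}
Put $c\defeq(1-\alpha^*)/4$. Apply Lemma \ref{lem:mart} to the bounded
variables $\alpha^*+c-A_i$, restricted to the steps where
$\acc(X_{i-1},S_{i-1})\ge\alpha^*+2c$. If $S_i\le-2\log\Lambda_i$ for
$j\le i<k$, the last term of \eqref{eq:rec} only raises $S_i$, so
\[
S_k-S_j\ge c\sum_{i=j+1}^k\eta_i-o(1).
\]
Thus each excursion below the decreasing sequence $-2\log\Lambda_n$ ends, and
eventually $S_n\ge-2\log\Lambda_n-1$.

\emph{Acceptance rate.} Solve \eqref{eq:rec} for $A_i-\alpha^*$ and sum by
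parts. For large $m$ and $m\le j<k\le4m$, this gives
\begin{equation}\label{eq:meanacc}
\Big|\sum_{i=j+1}^k(A_i-\alpha^*)\Big|\le C\eta_m^{-1}\log\log m.
\end{equation}
The last claim follows because $\gamma<1$.
\end{proof}

\section{Ergodicity}\label{sec:ergodicity}

We work on dyadic blocks of time. Let $m$ be a large power of two and
$L\defeq\log m$. By the preceding proof, there are $\Lambda=L^C\ge L^2$ and
$\mathbb{I}=[-C\log L,s^*]$ such that, almost surely for large $m$,
\begin{equation}\label{eq:confined}
U(X_n)\le\Lambda\quad\text{and}\quad S_n\in\mathbb{I}\qquad
\text{for }m\le n\le4m.
\end{equation}
In particular, a function $f$ of polynomial growth may be truncated at a level
$L^C$ on this block, which changes $\pi(f)$ by at most $1/m$.

Let $\nu_{x,\rho}$ be the uniform distribution on the ball of radius $\rho$
about $x$. For a reversible kernel $P$, let
$\mathcal{E}_P(h)\defeq\pi(h(I-P)h)$. The next lemma is proved in Appendix
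\ref{app:kernels}. Its second part is a weak Poincar\'e inequality, as used
for MCMC in \cite{alpw,grazzi}.

\begin{lemma}\label{lem:poincare}
Let $\ell\ge1$.
\begin{enumerate}[(i)]
\item If $U(x)\le\ell$, then
$Q_\epsilon(x,\ud y)\ge c\epsilon^{-d}e^{-C\epsilon^2\ell^2}\ud y$ on the ball
$\|y-x\|\le\min\{\epsilon,1/\ell\}$.
\item Suppose $P$ is $\pi$-reversible, $\rho\le1$, and
$P(x,\cdot)\ge\varsigma\,\nu_{x,\rho}$ whenever $U(x)\le\ell$. Then, for
$|h|\le1$,
\[
\Var_\pi(h)\le C\rho^{-2}\big(\varsigma^{-1}\mathcal{E}_P(h)+e^{-\ell/2}\big).
\]
\end{enumerate}
\end{lemma}

With jitter, the kernels mix in time $L^C$ on the set \eqref{eq:confined}. The
martingale method of \cite{andrieu-moulines} then applies, with an approximate
solution of the Poisson equation as in \cite{atchade-fort}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:jitter}}]
Let $s\in\mathbb{I}$ and $\tilde P_s\defeq(I+P_s)/2$. If
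$\ell\ge\max\{1,e^{-s}\}$, the step size lies in $[1/(2\ell),1/\ell]$ with
probability at least $c\ell^{-\kappa}$. By Lemma \ref{lem:poincare}(i),
\begin{equation}\label{eq:jittermin}
\tilde P_s(y,\cdot)\ge c\ell^{-\kappa}\nu_{y,1/(2\ell)}\qquad
\text{whenever }U(y)\le\ell.
\end{equation}
We claim that there is an integer $M\le L^C$ such that
\begin{equation}\label{eq:mix}
|\tilde P_s^Mh(x)-\pi(h)|\le m^{-2}\qquad
\text{for }U(x)\le\Lambda,\ s\in\mathbb{I},\ |h|\le1.
\end{equation}
By \eqref{eq:W}, the chain with kernel $\tilde P_s$ started at $x$ stays in a
set $\{U\le L^C\}$ for $m$ steps, with probability at least $1-m^{-3}$. By
\eqref{eq:jittermin}, except with a further probability $m^{-3}$, it is
redrawn within $L^C$ steps from one of the uniform distributions appearing
there. These have density at most $\exp(L^{C_2})$ with respect to $\pi$, for
some $C_2\ge1$.

Since $\tilde P_s$ is a positive operator,
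$\Var_\pi(\tilde P_sh)\le\Var_\pi(h)-\mathcal{E}_{\tilde P_s}(h)$. Lemma
\ref{lem:poincare}(ii) and \eqref{eq:jittermin} therefore give
\[
\Var_\pi(\tilde P_s^jh)\le\exp(-cj\ell^{-2-\kappa})+C\ell^2e^{-\ell/2}.
\]
Taking $\ell=L^C$ with $C$ large and $j\ge\ell^{4+\kappa}$ proves
\eqref{eq:mix}.

The laws of the step size at $s$ and $s'$ differ by at most $\kappa|s-s'|$ in
total variation. So $P_s(x,\cdot)$ and $\acc(x,s)$ are Lipschitz in $s$,
uniformly in $x$. Let $h_s(x)\in[0,1]$ be Lipschitz in $s$ in the same sense.
Put $\bar h_s\defeq h_s-\pi(h_s)$ and
$\hat h_s\defeq\frac12\sum_{j<M}\tilde P_s^j\bar h_s$. Then
\[
(I-P_s)\hat h_s=\bar h_s-\tilde P_s^M\bar h_s,\qquad|\hat h_s|\le M,\qquad
|\hat h_s-\hat h_{s'}|\le CM^2|s-s'|.
\]
On the event \eqref{eq:confined}, $\bar h_{S_i}(X_i)$ is thus the sum of four
terms:
\begin{itemize}
\item the martingale difference
$\hat h_{S_i}(X_{i+1})-P_{S_i}\hat h_{S_i}(X_i)$;
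\item the telescoping term $\hat h_{S_i}(X_i)-\hat h_{S_{i+1}}(X_{i+1})$;
\item the adaptation error
$(\hat h_{S_{i+1}}-\hat h_{S_i})(X_{i+1})=O(M^2\eta_m)$;
\item a remainder $O(m^{-2})$, by \eqref{eq:mix}.
\end{itemize}
Azuma's inequality and the Borel--Cantelli lemma give, almost surely for large
$m$ and all $m\le j<k\le2m$,
\begin{equation}\label{eq:block}
\Big|\sum_{i=j}^{k-1}\bar h_{S_i}(X_i)\Big|\le
L^C\big(\sqrt{k-j}+\eta_m(k-j)\big).
\end{equation}
Applying this to the truncated and rescaled $f$, and summing over $m$, proves
the first claim.

Next, take $h_s=\acc(\cdot,s)$. By Azuma's inequality, \eqref{eq:block} also
holds for the sums of $A_{i+1}-\macc(S_i)$. Summing by parts on stretches of
length $\lceil m^{\gamma/2}\rceil$ gives, uniformly in $k$ as $j\to\infty$,
\[
S_k-S_j=\sum_{i=j+1}^k\eta_i\big(\macc(S_{i-1})-\alpha^*\big)
+o(1)\Big(1+\sum_{i=j+1}^k\eta_i\Big).
\]
Consider an interval on which $\macc-\alpha^*\ge c>0$. The sequence $S_n$
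cannot remain in it forever, and at late times it cannot descend within it by
more than $o(1)$. Since its increments vanish, no interior point of the
interval is a limit point of $S_n$. The same argument applies when
$\macc-\alpha^*\le-c$. By \eqref{eq:small}, $\macc(s)\to1$ as $s\to-\infty$,
so the argument also excludes $-\infty$ as a limit point. As $\macc$ is
continuous, $S_n$ is bounded and all its limit points solve $\macc=\alpha^*$.
The limit points form an interval, which gives the last claim.
\end{proof}

The rest of this section concerns MALA without jitter, for which no bound like
\eqref{eq:mix} is available. We divide time into windows of length about
$\delta/\eta_m$, during which $S_n$ moves by about $\delta$. A window that
ends in the tails costs a recovery time of order $L/\eta_m$. It is therefore
not enough to show that this happens with probability $O(\delta)$. Time
reversal will give $\delta^2L^C$.

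Fix a large constant $K$ and put
\[
\delta\defeq L^{-K},\qquad T\defeq\delta/\eta_m,\qquad
\ell_*\defeq(\log L)^{2/b}.
\]
From now on the constants $C$ do not depend on $K$, although the meaning of
`$m$ large' does. Call a time $n$ \emph{low} if $U(X_n)\le\ell_*$ and
$S_n\in\mathbb{I}$.

\begin{lemma}\label{lem:recover}
Let $t\defeq\lceil L/\eta_m\rceil$. Almost surely for large $m$, every
interval $[n,n+t]$ with $m\le n\le3m$ contains a low time.
\end{lemma}

\begin{proof}
Let $Z_k\defeq\exp(\min\{U(X_k)/\Lambda,1\})\in[1,e]$. Suppose
$\ell_*<U(X_k)\le\Lambda$ and $S_k\in\mathbb{I}$. Then Proposition
\ref{prop:drift} with $\lambda=1/\Lambda$ gives
\[
\E[Z_{k+1}-Z_k+L^{-C}A_{k+1}\mid\F_k]\le e^{1-(\log L)^2}.
\]
By \eqref{eq:confined}, Azuma's inequality and the Borel--Cantelli lemma, an
interval without low times would satisfy
\[
L^{-C}\sum_{k=n+1}^{n+t}A_k\le e+te^{1-(\log L)^2}+L\sqrt t.
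\]
This is impossible for large $m$, because the sum is at least $\alpha^*t/2$ by
\eqref{eq:meanacc}.
\end{proof}

Let $B$ be a centred ball of radius $L^C$, large enough to contain all
proposals with $U(x)\le\Lambda$, $s\in\mathbb{I}$ and $\|p\|\le L$, together
with their starting points. Modify the process from time $m$ on: unless the
current state and the proposal both lie in $B$, reject and set $A=0$. Almost
surely for large $m$, this changes nothing up to time $4m$. We analyse the
modified process and keep the notation $P_s$ for its kernels.

Let $q_s(x,y)$ be the proposal density and $\alpha_s(x,y)$ the acceptance
probability, which now vanishes off $B\times B$. Put $k_s\defeq q_s\alpha_s$,
so that $\pi(x)k_s(x,y)$ is symmetric. For $x,y\in B$ and $s$ within unit
distance of $\mathbb{I}$, the explicit Gaussian formulae and Lemma
\ref{lem:target}(i) show that
\begin{equation}\label{eq:lip}
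s\mapsto\log q_s(x,y)\text{ and }s\mapsto\log\alpha_s(x,y)
\text{ are $L^C$-Lipschitz.}
\end{equation}

\begin{lemma}\label{lem:reversal}
Start the modified process at a time in $[m,3m]$, relabelled as $0$. Suppose
$X_0\in B$ and $|S_0-s_0|\le\delta$, where $s_0$ is a fixed number within
distance $1/2$ of $\mathbb{I}$. Suppose also that $(X_0,S_0)$ has density at
most $m^{11}$ with respect to $\pi\otimes\mathrm{Leb}$. Then, for
$w:\R^d\to[0,1]$, $\xi\in(0,1]$ and $t\le TL^2$,
\[
\Big|\E\sum_{i<t}(P_{S_i}-P_{s_0})w(X_i)\Big|\le
3\xi\,\E\sum_{i<t}\Gamma w(X_i)+\frac{\delta^2L^C}{\xi},
\]
where $\Gamma w(x)\defeq\int k_{s_0}(x,y)(w(y)-w(x))^2\ud y$.
\end{lemma}

\begin{proof}
Up to time $TL^2$, the parameter stays in the interval
$|s-s_0|\le C\delta L^2$, and we consider only such $s$. Let $\psi_s(x,y)$ be
antisymmetric in $(x,y)$, bounded by one, and $L^C/\delta$-Lipschitz in $s$.
Write $P_s\psi_s(x)\defeq\int P_s(x,\ud y)\psi_s(x,y)$. We first prove that
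\begin{equation}\label{eq:fb}
\Big|\E\sum_{i<t}P_{S_i}\psi_{S_i}(X_i)\Big|\le
\frac12\E\sum_{i<t}P_{S_i}\psi^2_{S_i}(X_i)+L^C.
\end{equation}
Let $Z_s(x)\defeq\int P_s(x,\ud y)e^{\psi_s(x,y)}\in[e^{-1},e]$ and
\[
\Pi_j\defeq\prod_{i<j}
\frac{\exp(-\psi_{S_i}(X_i,X_{i+1}))}{Z_{S_{i+1}}(X_{i+1})}.
\]
Let $R_j$ be the essential supremum of the density of the measure
$\E[\Pi_j;(X_j,S_j)\in\cdot\,]$ with respect to $\pi\otimes\mathrm{Leb}$.

For a fixed state and proposal, the map $s\mapsto s'$ given by \eqref{eq:rec}
satisfies $|s'-s|\le C\eta_m$. By \eqref{eq:lip}, it is increasing with
derivative $1+O(\eta_mL^C)$. Change variables from $s$ to $s'$. The density at
step $j+1$, at a point $(y,s')$, is then at most
$R_j(1+\eta_mL^C)/Z_{s'}(y)$ times
\[
\int_B\frac{\pi(x)}{\pi(y)}k_s(x,y)e^{-\psi_s(x,y)}\ud x
+\int_B(q_s-k_s)(y,z)\,\ud z+\Big(1-\int_Bq_s(y,z)\,\ud z\Big).
\]
The three terms correspond to acceptance, rejection of a proposal in $B$, and
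a proposal outside $B$. In each, $s$ is the relevant preimage of $s'$, which
in the first two depends on the integration variable. By \eqref{eq:lip},
replacing $s$ by $s'$ changes the sum by at most $\eta_mL^C/\delta$. After
this replacement the sum equals $Z_{s'}(y)$, by reversibility and
antisymmetry. Hence $R_{j+1}\le R_j(1+\eta_mL^C/\delta)$. Since
$t\eta_m\le\delta L^2$, we obtain $\E\Pi_t\le R_t\le\exp(L^C)$.

Jensen's inequality gives $\E\log\Pi_t\le L^C$. We also have
$\E\psi_{S_i}(X_i,X_{i+1})=\E P_{S_i}\psi_{S_i}(X_i)$ and
$\log Z_s\le P_s\psi_s+P_s\psi_s^2$. Shifting the index in the sum of the
terms $\log Z$ costs at most $2$, so
\[
-2\,\E\sum_{i<t}P_{S_i}\psi_{S_i}(X_i)\le
\E\sum_{i<t}P_{S_i}\psi_{S_i}^2(X_i)+L^C.
\]
The same holds for $-\psi$, which proves \eqref{eq:fb}.

Now let $r_s\defeq1-k_{s_0}/k_s$ on $B\times B$, and $r_s\defeq0$ elsewhere.
This function is symmetric, and $|r_s|\le\delta_1\defeq\delta L^C\le1/2$ by
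\eqref{eq:lip}. With $\partial w\defeq w(y)-w(x)$,
\[
(P_s-P_{s_0})w(x)=\int k_s(x,y)\,r_s(x,y)\,\partial w\,\ud y.
\]
Where $|\partial w|>\delta_1/\xi$, we have
$|r_s\partial w|\le\xi(\partial w)^2$. For the remaining part, apply
\eqref{eq:fb} to
\[
\psi_s\defeq\xi\delta_1^{-2}\,r_s\,\partial w\,
\one\{|\partial w|\le\delta_1/\xi\}.
\]
This function meets the requirements above, and
$\psi_s^2\le\xi^2\delta_1^{-2}(\partial w)^2$. Multiply \eqref{eq:fb} by
$\delta_1^2/\xi$, add the two parts, and use $k_s\le2k_{s_0}$.
\end{proof}

\begin{proposition}\label{prop:window}
Let $n\in[m,2m]$ and let $G$ be an independent geometric variable on
$\{1,2,\dots\}$ with mean $T$. If $n$ is low then, conditionally on $\F_n$,
every $h:\R^d\to[0,1]$ satisfies
\[
|\E h(X_{n+G})-\pi(h)|\le\delta L^C,\qquad
\E h(X_{n+G})\le2\pi(h)+\delta^2L^C.
\]
\end{proposition}

\begin{proof}
We first reduce to the setting of Lemma \ref{lem:reversal}. By Lemma
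\ref{lem:poincare}(i), each of the first $\sqrt T$ proposals from $x=X_n$ is
accepted with probability at least $\exp(-C\ell_*^2)$. So, except with
probability $CT^{-1/2}$, the first acceptance occurs within
$\min\{\sqrt T,G\}$ steps. Condition on its time and on the past before it,
and let $s_0$ be the parameter used in that step. Since
$k_{s_0}(x,y)/\pi(y)=k_{s_0}(y,x)/\pi(x)$, the new state has density at most
$M\defeq\exp((\log L)^C)$ with respect to $\pi$. Relabel its time as $0$. The
remaining time, again denoted by $G$, has the law
$\P(G=j)=T^{-1}(1-1/T)^j$, $j\ge0$.

Add to $S_0$ an independent uniform variable on $[0,m^{-10}]$. Consider the
perturbed and unperturbed processes during $TL^2$ steps. As long as they make
the same proposals in $B$ and the same decisions, their parameters differ by
at most $2m^{-10}$, by \eqref{eq:lip}. Again by \eqref{eq:lip}, they can
therefore be coupled so that their states agree with probability at least
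$1-m^{-8}$. The perturbed process satisfies the hypotheses of Lemma
\ref{lem:reversal}. All the errors so far are smaller than $\delta^2$, and so
is $\E[G;G>TL^2]$.

Write $\langle F\rangle\defeq\E\sum_{i<G}F(X_i,S_i)$ and
$\mathcal{D}w\defeq\langle(P_s-P_{s_0})w\rangle$. Averaging Lemma
\ref{lem:reversal} over $t=G$ gives
\begin{equation}\label{eq:pert}
|\mathcal{D}w|\le3\xi\langle\Gamma w\rangle+\delta^2L^C/\xi.
\end{equation}
For bounded functions $w$ of $x$ alone, we have
\[
\langle w\rangle=(T-1)\E w(X_G),\qquad
\E w(X_G)-\E w(X_0)=\langle(P_{s_0}-I)w\rangle+\mathcal{D}w.
\]
Consider the resolvent
$v\defeq T^{-1}\sum_{j\ge0}(1-1/T)^jP_{s_0}^jh\in[0,1]$. It satisfies
$(T-1)(P_{s_0}-I)v=v-h$. Take $w=v$ and $w=v^2$ above, and use
$(P_{s_0}-I)v^2=\Gamma v+2v(P_{s_0}-I)v$. This gives
\begin{align*}
\E h(X_G)&=\E v(X_0)+\mathcal{D}v,\\
\langle\Gamma v\rangle&=\E(2vh-v^2)(X_G)-\E v^2(X_0)-\mathcal{D}(v^2)
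\le\E h(X_G)+|\mathcal{D}(v^2)|.
\end{align*}
Since $\Gamma(v^2)\le4\Gamma v$, the bound \eqref{eq:pert} with $\xi=1/24$
yields $\langle\Gamma v\rangle\le2\E h(X_G)+\delta^2L^C$. A second use of
\eqref{eq:pert} gives, for all $\xi\in(0,1]$,
\begin{equation}\label{eq:second}
|\E h(X_G)-\E v(X_0)|\le6\xi\,\E h(X_G)+\delta^2L^C/\xi.
\end{equation}

It remains to estimate $\E v(X_0)$. We have $\pi(v)=\pi(h)$ and
$\mathcal{E}_{P_{s_0}}(v)\le1/(T-1)$. Use Lemma \ref{lem:poincare} with
$\ell=L^{1/3}$ and $\rho=\min\{e^{s_0},1/\ell\}\ge L^{-C}$. The moves involved
stay in $B$, and $\varsigma\ge\exp(-CL^{2/3})$. As $T\ge m^{\gamma/2}$, we get
$\Var_\pi(v)\le\exp(-L^{1/3}/3)$. Therefore
\[
|\E v(X_0)-\pi(h)|\le M\Var_\pi(v)^{1/2}\le\delta^2.
\]
The two claims follow from \eqref{eq:second} with $\xi=\delta$ and $\xi=1/12$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:mala}}]
Let $h_s(x)\in[0,1]$ be $L^C$-Lipschitz in $s\in\mathbb{I}$, and let
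$\bar h_s\defeq h_s-\pi(h_s)$. The function may depend on $m$. We show that,
almost surely for large $m$,
\begin{equation}\label{eq:goal}
\max_{m<n\le2m}\Big|\sum_{k=m+1}^n\bar h_{S_k}(X_k)\Big|\le m\delta L^C.
\end{equation}
Let $G_1,G_2,\dots$ be independent copies of $G$, independent of the process.
Let $t_1$ be the first low time at or after $m$. Put $\tau_i\defeq t_i+G_i$,
and let $t_{i+1}$ be the first low time at or after $\tau_i$. We use only the
indices $i\le i^*\defeq\lceil2m/T\rceil$ with $t_i\le2m$. Each exceptional
probability below is summable over the powers of two $m$.

By Chebyshev's inequality, $\sum_{i\le i^*}G_i\ge m$ except with probability
$CT/m$. Also $\max_{i\le i^*}G_i\le TL^2$ except with probability $1/m$. The
windows $(t_i,\tau_i]$ and the gaps between them then cover $(t_1,2m]$.

On the event \eqref{eq:confined}, a gap follows the $i$th window only if
$U(X_{\tau_i})>\ell_*$. Since $\pi(U>\ell_*)\le\delta^2$, Proposition
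\ref{prop:window} bounds the conditional probability of this by
$\delta^2L^C$. By Markov's inequality, there are at most
$i^*\delta^2L^{C+2}$ gaps, except with probability $L^{-2}$. By Lemma
\ref{lem:recover}, their total length, including $(m,t_1]$, is at most
\[
\big(1+i^*\delta^2L^{C+2}\big)\lceil L/\eta_m\rceil\le m\delta L^C.
\]

Within the $i$th window, replacing $S_k$ by $S_{t_i}$ costs at most
$\delta L^C$ per term. Let
$\Xi_i\defeq\sum_{t_i<k\le\tau_i}\bar h_{S_{t_i}}(X_k)$. Given the past at
time $t_i$, its mean is $T\,\E\bar h_{S_{t_i}}(X_{\tau_i})$, which is
$O(T\delta L^C)$ by Proposition \ref{prop:window}. Its second moment is at
most $2T^2$. By Doob's inequality, the partial sums of the centred $\Xi_i$ are
at most $\delta m$ in modulus, except with probability $CT/(\delta^2m)$. An
incomplete window contributes at most $TL^2$. This proves \eqref{eq:goal}.

Apply \eqref{eq:goal} to the truncated and rescaled $f$, and sum over $m$.
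Since $K$ is arbitrary and $C$ does not depend on it, the first claim follows.

For the second claim, let $a_s(x)\defeq\int k_s(x,y)\ud y$ and
$e(s)\defeq\pi(a_s)-\alpha^*$. Both are $L^C$-Lipschitz in $s$ by
\eqref{eq:lip}, and $e=\macc-\alpha^*+O(1/m)$ on $\mathbb{I}$ by the choice of
$B$. Apply \eqref{eq:goal} to a rescaling of $e(s)(a_s(x)-\alpha^*)$. Together
with Azuma's inequality, this gives
\[
\sum_{k=m+1}^{2m}e(S_k)^2=\sum_{k=m+1}^{2m}e(S_k)(A_{k+1}-\alpha^*)+o(m).
\]
Let $F$ be a primitive of $e$ with $|F|\le C\log L$ on $\mathbb{I}$. By
\eqref{eq:rec}, the $k$th term on the right equals
\[
\frac{F(S_{k+1})-F(S_k)}{\eta_{k+1}}
+O\Big(\eta_mL^C+\frac{\log L}{m\eta_m}\Big).
\]
Summation by parts shows that the sum is $o(m)$.
\end{proof}

\appendix

\section{Proofs of the geometric estimates}\label{app:geometry}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:target}}]
(i) Follow the gradient descent curve from $x$ at unit speed. Outside the ball
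of Assumption \ref{a:target}, $U$ decreases at rate at least $c_0$. The curve
therefore reaches this ball within length $U(x)/c_0$, which gives the linear
lower bound and then the tail bound. Along the curve
$|\ud g|\le U^{-a}|\ud U|$, so $g\le CU^{1-a}$. Equivalently, $U^a$ is
Lipschitz.

(ii) By (i), $U\ge u/2$ on the ball in question if $c$ is small. There
$\|\nabla\log g\|\le Cu^{-a}$, so $g\le Cg(x)$, and the claim follows.

(iii) The flow lowers $U$ at unit rate, so it stays in $\{U\ge u/4\}$. Along
it, the derivative of $\nabla U$ has norm at most
$\|\nabla^2U\|/g\le Cu^{-a}$. Hence $g$ stays above $g(y)/2$, and the speed is
at most $2/g(y)$. The divergence of the vector field has modulus at most
$(d+2)\|\nabla^2U\|/g^2\le Cu^{-a}$. Liouville's formula now bounds the
Jacobian. Flow maps are injective.

(iv) The point $y_1$ is Gaussian with covariance $\epsilon^2I_d$. Fix an
integer $k$ and a number $M$, and let $u=U(x)$. Suppose first that $u\ge u_1$,
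where $u_1=u_1(R,k)$ is large. Apply $\Phi_{3Ri}$, $i=1,\dots,k$, to the set
of $y_1$ with $|\Delta_1|\le R$ and $\|p\|\le M$. The images are disjoint, and
each point moves by at most $6Rk/c_0$. For large $\epsilon$, the Gaussian
density thus drops by a factor of at most $2$. By (iii),
\[
\P(|\Delta_1|\le R)\le4/k+\P(\|p\|>M).
\]
If $u<u_1$, the probability is at most
$C\epsilon^{-d}\,\mathrm{Leb}\{U\le u_1+R\}$. Let $\epsilon\to\infty$, and
then $k,M\to\infty$.
\end{proof}

\section{Properties of the transition kernels}\label{app:kernels}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:sampler}}]
Consider HMC. For $j\ne0$, the quantity $e^{-H_0}w_j$ equals
$\P(I=j)e^{-\max\{H_0,H_j\}}$ times the indicator that the threshold is
respected. This is symmetric in the two end points, which gives (i). If the
threshold is respected and $I>0$, then $H_1\le\max\{H_0,H_I\}+\bar\Delta$, so
$A\le e^{\bar\Delta}\alpha_+$. The case $I<0$ is symmetric, and
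$w_{\pm1}=\P(I=1)\alpha_\pm$. This proves (ii). In (iii), the threshold is
inactive and $A\ge e^{-\chi}$.

Consider NUTS. Given $h$ and the orbit, the probability of retaining a given
interval is the same from each of its indices with $H_j\le h$
\cite[Section 3.1]{hoffman-gelman}. Indeed, one sequence of directions builds
the interval from each such index, and the tests that must be passed, as well
as the final stopping probability, depend only on the interval and $h$. Hence
$e^{-H_0}w_j$ is the integral over $h\ge\max\{H_0,H_j\}$ of $e^{-h}$ times a
quantity that is symmetric in $z_0$ and $z_j$. This gives (i).

The first doubling computes $z_{\pm1}$, with probability $1/2$ for each sign.
With probability $\alpha_\pm$ this point has $H_{\pm1}\le h$. It is then
retained, and selected with probability at least $2^{-D_*}$. If
$H_{\pm1}>h+\bar\Delta$, then $J=0$ and $A=\alpha_\pm$. The complementary
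event has probability at most $e^{\bar\Delta}\alpha_\pm$. This proves (ii). In
(iii), $A\ge e^{-\chi}$, and on the event $\{E\ge\chi\}$ all indices have
$H_j\le h$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:poincare}}]
(i) If $y_1=y$, then
\[
p=\frac{y-x}{\epsilon}+\frac\epsilon2\nabla U(x),\qquad
p_1=\frac{y-x}{\epsilon}-\frac\epsilon2\nabla U(y).
\]
By Lemma \ref{lem:sampler}(ii), $Q_\epsilon(x,\cdot)$ dominates the density
\[
c\epsilon^{-d}\exp\big(-\max\{\|p\|^2/2,\ \Delta_1+\|p_1\|^2/2\}\big).
\]
On the ball in question, $g\le C\ell$ by Lemma \ref{lem:target}(i). Hence
$|\Delta_1|\le C$ and $\|p\|+\|p_1\|\le2+C\epsilon\ell$.

(ii) We use the following result \cite[Corollary 1.6]{bbcg}. If $U$ is $C^2$
and bounded from below, and $\frac12\|\nabla U\|^2-\operatorname{tr}\nabla^2U$
exceeds a positive constant outside a ball, then
$\Var_\pi(F)\le C\pi(\|\nabla F\|^2)$ for all smooth $F$. Assumption
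\ref{a:target} implies these conditions.

Let $F$ be the convolution of $h$ with a smooth mollifier of radius $\rho$,
and let $D(x)\defeq\int(h(y)-h(x))^2\nu_{x,\rho}(\ud y)$. Then
$|F-h|^2\le CD$ and $\|\nabla F\|^2\le C\rho^{-2}D$. Thus
$\Var_\pi(h)\le C\rho^{-2}\pi(D)$. Finally,
$\pi(D)\le2\varsigma^{-1}\mathcal{E}_P(h)+4\pi(U>\ell)$.
\end{proof}

\section{The quartic example}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:quartic}}]
Choose $\gamma'\in(\gamma,1)$ and $\iota>0$ such that
$(1+\iota)^2\gamma'<1$ and $(1-\iota)^2\gamma'>\gamma$. Suppose the claim
fails. Then, for some $\theta_0>0$, the event $\Omega_0$ that $e^{S_n}$
converges to a limit in $(\theta_0,(1+\iota)\theta_0)$ has positive
probability. Define $\xi_n>0$ by $2\theta_0^2\xi_n^6=\gamma'\log n$.

The proposal from $y$ with step size $\theta=e^s$ is
$N(y-2\theta^2y^3,\theta^2)$; denote its density by $q_s(y,\cdot)$. For
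$y\in[\xi_n,\xi_n+1]$, $|x|\le2y$ and $\theta$ in a compact subset of
$(0,\infty)$,
\begin{equation}\label{eq:quartic}
-\log q_s(y,x)=2\theta^2y^6+O(\xi_n^4)
=(\theta/\theta_0)^2\gamma'\log n+o(\log n).
\end{equation}
If $|x|\le1$, both $q_s(x,y)$ and $\pi(y)/\pi(x)$ are $n^{-o(1)}$. So, when
$\theta\le(1+\iota)\theta_0$, the chain moves from $x$ into $[\xi_n,\xi_n+1]$
with probability at least $n^{-(1+\iota)^2\gamma'-o(1)}$. By Theorem
\ref{thm:mala}, the times with $|X_n|\le1$ have positive density. The
conditional Borel--Cantelli lemma shows that $X_n\in[\xi_n,\xi_n+1]$
infinitely often on $\Omega_0$.

From such a point $y$, and for
$(1-\iota)\theta_0\le\theta\le(1+2\iota)\theta_0$, \eqref{eq:quartic} gives
\[
\acc(y,s)\le\int_{|x|\le2y}q_s(y,x)\ud x+\int_{|x|>2y}q_s(x,y)\ud x
\le n^{-(1-\iota)^2\gamma'+o(1)}=o(\eta_n).
\]
Take $c$ so small that $\theta$ stays in this range during the next
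$\lfloor c/\eta_n\rfloor$ steps. With conditional probability tending to one,
all these steps are rejections and their statistics $A_k$ sum to at most one.
The parameter then drops by at least a constant $c'>0$. So, on $\Omega_0$,
\[
\limsup_{n\to\infty}\P\Big(\sup_{k\ge n}|S_k-S_n|\ge c'\Bigm|\F_n\Big)=1.
\]
But the indicators of these events converge to zero on $\Omega_0$. By
dominated convergence for conditional expectations along a filtration (Hunt's
lemma), so do their conditional probabilities, almost surely on $\Omega_0$.
This is a contradiction.
\end{proof}

\end{document}
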